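# Sharp horizon area–angular momenta–charge inequalities in 5D Einstein-Maxwell-dilaton gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $U(1)^2$-invariant stably outer marginally trapped surfaces in 5D Einstein-Maxwell-dilaton gravity with coupling $\alpha$. For spherical and lens topology and $0\le\alpha^2\le 8/3$, we find the optimal lower bound on the area in terms of the angular momenta, the electric charge and the minimum of $\alpha\varphi$. In pure Einstein-Maxwell theory this bound has two branches, both saturated by extremal horizons. For ring topology we strengthen the known inequality for every $\alpha^2<8/3$. For $\alpha^2>8/3$ we show that the area can be arbitrarily small at fixed charges.

## 1. Basic notions and setting the problem

Angular momentum and charge prevent a stable horizon from being too small. In 4D Einstein-Maxwell theory the sharp axisymmetric inequality was proved in [2]; see [3] for a review and [4, 5] for results with a dilaton. Hollands [6] treated higher dimensional vacuum gravity, and Alaee, Khuri and Kunduri [7] treated 5D minimal supergravity. The sharp inequalities in [2, 6, 7] rely on hidden symmetries. Five-dimensional Einstein-Maxwell-dilaton gravity has such a symmetry at the Kaluza-Klein coupling $\alpha^2=8/3$. By comparison with that case, Yazadjiev [1] proved

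$$\mathcal A\ge 8\pi\sqrt{|\mathcal J_+\mathcal J_-|},\qquad \mathcal J_\pm=J_\pm\pm\tfrac18Q\mathfrak F_\pm,\qquad 0\le\alpha^2\le\tfrac83. \tag{1}$$

To our knowledge this remains the best bound in the theory, even for $\alpha=0$.

The right side of (1) vanishes for the Reissner-Nordström horizon, so one expects a stronger inequality. Spherical extremal horizons in 5D Einstein-Maxwell theory are known to form two branches. They were found for equal angular momenta in [8, 9], numerically for unequal ones by Horowitz and Santos [10], and as explicit three-parameter families by Colling and Liu [11]. One branch saturates (1), while on the other the area depends on the charge. We show that this second area relation is a lower bound for all invariant stable surfaces, however dynamical. For $\alpha=0$ and $S^3$ topology the result reads

$$\mathcal A\ge\mathcal A_Q+\frac{16\pi^2|\mathcal J_+\mathcal J_-|}{\mathcal A_Q}\quad\text{if}\quad 4\pi\sqrt{|\mathcal J_+\mathcal J_-|}<\mathcal A_Q=2\pi^2\Big(\frac{|Q|}{\sqrt3}\Big)^{3/2}. \tag{2}$$

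Theorem 1 proves this, extends it to lens spaces and to all $\alpha^2\le8/3$, and shows that it is optimal. Theorem 2 improves (1) for rings. Theorem 3 shows that the range of $\alpha$ cannot be enlarged.

We use the conventions and the dimensional reduction of [1]. The Lagrangian is

$$R-2\nabla^a\varphi\nabla_a\varphi-e^{-2u}F_{ab}F^{ab}-4V(\varphi),\qquad u=\alpha\varphi,\qquad V\ge0 .$$

All fields are invariant under commuting $2\pi$-periodic Killing fields $\eta_I=\partial/\partial\phi^I$. Let $\mathcal B$ be a closed invariant spacelike 3-surface with future null normals $n,l$, where $g(n,l)=-1$ and $-l$ points outward. We call $\mathcal B$ *stable* if $\Theta_n=0$ and $\pounds_l\Theta_n\le0$. We parametrize its orbit space by $x\in[0,1]$, so that the induced metric and the area are

$$\gamma=\frac{c^2dx^2}{h}+H_{IJ}d\phi^Id\phi^J,\qquad h=\det H,\qquad \mathcal A=4\pi^2c .$$

Primitive integer combinations $a_-$ and $a_+$ of the $\eta_I$ vanish at $x=0$ and $x=1$, respectively. Put $k=|\det(a_-,a_+)|$. Then $\mathcal B$ is $S^2\times S^1$ for $k=0$, $S^3$ for $k=1$, and a lens space with fundamental group $\mathbb Z_k$ otherwise.

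Let $t=\frac12\ln\frac{x}{1-x}$. A dot denotes $d/dt$ and a prime $d/dx$. The metric has no conical singularities precisely when

$$\lim_{t\to\pm\infty}(v_\pm\pm t)=\tfrac12\ln\frac{\mathcal A}{2\pi^2},\qquad v_\pm=\tfrac14\ln\big[h\,H(a_\pm,a_\pm)\big]. \tag{3}$$

Let $\beta$ be the rotation 1-form of $\mathcal B$ in Gaussian null coordinates. The potentials are defined on $\mathcal B$ by

$$d\Phi_I=i_{\eta_I}F,\qquad d\Psi=e^{-2u}i_{\eta_2}i_{\eta_1}\star F,\qquad \omega_I:=c\,\dot x\,\beta(\eta_I)=\dot\chi_I+2\Phi_I\dot\Psi-2\Psi\dot\Phi_I .$$

We let them vanish at $x=0$, and write $\Phi(a)=\Phi_Ia^I$ and so on. The angular momenta, charge and fluxes of [1] are then

$$J_\pm=\tfrac\pi4\chi(a_\pm)\big|_{x=1},\qquad Q=2\Psi\big|_{x=1},\qquad \mathfrak F_\pm=2\pi\Phi(a_\pm)\big|_{x=1}.$$

It follows that

$$\tfrac4\pi\mathcal J_-=\int\big[\omega(a_-)+2(2\Psi-Q)\dot\Phi(a_-)\big]dt,\qquad \tfrac4\pi\mathcal J_+=\int\big[\omega(a_+)+4\Psi\dot\Phi(a_+)\big]dt. \tag{4}$$

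For $k\ge1$, the $\mathcal J_\pm$ are the usual total angular momenta computed with a globally regular gauge potential.

By *horizon data* we mean smooth invariant fields $\gamma,\beta,\varphi$ on $\mathcal B$, together with a closed 2-form and a 3-form playing the roles of the pullbacks of $F$ and $e^{-2u}\star F$. Horizon data need not be stable. Smoothness means that $H$, $\varphi$ and the potentials are smooth in $x\in[0,1]$, that $h/\dot x>0$, that $H(a_\pm,\cdot)$ and $\beta(a_\pm)$ vanish at the respective ends, and that (3) holds.

Horizon data define a curve $X(t)=(H,\chi,\Phi,\Psi,\varphi)$ in a Riemannian manifold $\mathcal N$, with

$$|\dot X|^2=\tfrac18\mathrm{Tr}(H^{-1}\dot H)^2+\frac{\dot h^2}{8h^2}+\dot\varphi^2+\frac{e^{2u}\dot\Psi^2}{h}+\frac{H^{IJ}\omega_I\omega_J}{4h}+e^{-2u}H^{IJ}\dot\Phi_I\dot\Phi_J. \tag{5}$$

In any unimodular real basis of Killing fields we can write

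$$H=e^{2v-b}(d\phi^1+m\,d\phi^2)^2+e^{2b}(d\phi^2)^2. \tag{6}$$

The first two terms of (5) then equal $\dot v^2+\frac34\dot b^2+\frac14e^{2v-3b}\dot m^2$. If $\eta_1=a_\pm$, then $v=v_\pm$.

On a surface with $\Theta_n=0$ one has [1, 6]

$$-2\pounds_l\Theta_n=R_\gamma-D^a\beta_a-\tfrac12\beta^a\beta_a-2G_{ab}n^al^b,$$

where

$$R_\gamma=\frac h{c^2}\Big[-\frac{h''}h+\frac{h'^2}{4h^2}-\tfrac14\mathrm{Tr}(H^{-1}H')^2\Big],\qquad G_{ab}n^al^b=2V+\frac h{c^2}\Big[\varphi'^2+e^{-2u}H^{IJ}\Phi_I'\Phi_J'+\frac{e^{2u}\Psi'^2}h\Big].$$

Define $w$, up to a constant, by $\beta(\partial_x)=2(w+\ln f)'$ with $f^2=\dot x/h$. With $W=e^w\sqrt{\dot x}$, substitution gives

$$\pounds_l\Theta_n=2V+\frac h{c^2}\Big(|X'|^2+\frac{W''}W\Big)=2V+\frac{h}{c^2\dot x^2}\big(|\dot X|^2-1+\ddot w+\dot w^2\big). \tag{7}$$

Since $\dot w\to0$ at both ends, every stable surface satisfies the inequality used in [1],

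$$\mathcal S:=\int_{-\infty}^\infty\big(|\dot X|^2-1\big)dt\le0. \tag{8}$$

Equality requires $V(\varphi)=0$ on $\mathcal B$ and constant $w$. The integral converges for all horizon data, because the integrand is $O(e^{-2|t|})$.

## 2. Comparison and realization lemmas

We need (1) in a form that holds for arbitrary horizon data. We obtain it by the standard method of Busemann functions, without using the minimizer lemma of [1].

**Lemma 1.** *Given horizon data, let $s(t)\ge0$ have $\int(s^2-1)dt$ convergent. Suppose that $\dot U\le s$, that $U-v_-\to0$ as $t\to-\infty$, and that $U+v_+\to\ln(4K/\pi)$ as $t\to+\infty$, where $K>0$. Then*

$$\mathcal A\,\exp\Big(\tfrac12\int(s^2-1)dt\Big)\ge8\pi K,$$

*with equality only if $\dot U=s=1$.*

**Proof.** We have $\frac12(s^2-1)\ge s-1\ge\dot U-1$. By (3), the integral of $\dot U-1$ over $[-T,T]$ tends to $\ln(8\pi K/\mathcal A)$. ∎

**Lemma 2.** *For $\alpha^2\le8/3$, all horizon data satisfy $\mathcal A^2e^{\mathcal S}\ge64\pi^2|\mathcal J_+\mathcal J_-|$. Equality implies $|\dot X|=1$, and also $\dot\varphi=0$ if $\alpha^2<8/3$.*

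**Proof.** We may assume $\mathcal J_+\mathcal J_-\neq0$. Write vectors of $\mathbb R^4$ as $(r_0,r_1,\eta)$, with $\eta$ a Killing field, and put

$$\vartheta_1=r_1+2\Phi(\eta),\qquad\vartheta_0=r_0-2\Psi\vartheta_1+(\chi+2\Psi\Phi)(\eta).$$

The $SL(4,\mathbb R)$ matrix of [1] is the quadratic form

$$M=e^{u/2}\big[h^{-1}\vartheta_0^2+e^{-2u}\vartheta_1^2+H(\eta,\eta)\big].$$

From $\dot\vartheta_1=2\dot\Phi(\eta)$ and $\dot\vartheta_0=\omega(\eta)-2\dot\Psi\vartheta_1$ we get

$$\tfrac18\mathrm{Tr}(M^{-1}\dot M)^2=|\dot X|^2-\big(1-\tfrac38\alpha^2\big)\dot\varphi^2 .$$

Let $e^{4U}$ be the product of the squared $M$-norms of the constant vector $(0,0,a_-)$ and the constant covector $r_0$:

$$e^{4U}=\Big[H(a_-,a_-)+4e^{-2u}\Phi(a_-)^2+\frac{(\chi-2\Psi\Phi)(a_-)^2}h\Big]\Big[h+4e^{2u}\Psi^2+H^{IJ}(\chi+2\Psi\Phi)_I(\chi+2\Psi\Phi)_J\Big].$$

If $\lambda_{\max}$ and $\lambda_{\min}$ are the extreme eigenvalues of $M^{-1}\dot M$, then

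$$\dot U\le\tfrac14(\lambda_{\max}-\lambda_{\min})\le\big[\tfrac18\mathrm{Tr}(M^{-1}\dot M)^2\big]^{1/2}\le|\dot X| .$$

Near $x=0$ the potentials are $O(x)$ and $\chi(a_-)=O(x^2)$. The first term of each bracket therefore dominates, and $U-v_-\to0$. Near $x=1$ the brackets are asymptotic to $(4\mathcal J_-/\pi)^2/h$ and $(4\mathcal J_+/\pi)^2/H(a_+,a_+)$. Lemma 1 applies with $K=\sqrt{|\mathcal J_+\mathcal J_-|}$. ∎

For the optimality statements we must pass from curves in $\mathcal N$ back to spacetimes.

**Lemma 3.** *Let $V=0$ and let $\alpha$ be arbitrary.*

*(i) Real analytic horizon data for which the right side of (7) is nonpositive are induced on a stable surface in a $U(1)^2$-invariant solution.*

*(ii) Let a piecewise smooth path of length $\ell$ in $\mathcal N$ run from a point $X_-$ with vanishing potentials to a point $X_+$. Then there are stable surfaces with the charges read off from $X_+$ and with area arbitrarily close to $2\pi^2e^{\mathcal L}$, where $\mathcal L=\ell+v_-(X_-)+v_+(X_+)$.*

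**Proof.** (i) On $\mathcal B\times(-\delta,\delta)$ put $g_0=dr^2+\gamma$. Let $K_0$ have only the mixed components $K_0(\partial_r,\cdot)=\pm\frac12\beta$, with the sign that reproduces $\beta$. Pull back $\varphi$ and the two Maxwell forms from $\mathcal B$, and give $\varphi$ zero time derivative. The forms are closed, so the Maxwell constraints hold.

Look for initial data $(e^{2\varrho}g_0,\,K_0+\mathbb LY)$, where $\mathbb L$ is the conformal Killing operator of $g_0$. The Einstein constraints become an analytic second order system whose principal parts are nonzero multiples of $\Delta\varrho$ and $\mathrm{div}\,\mathbb LY$. It is elliptic, so $r=0$ is noncharacteristic. The Cauchy-Kovalevskaya theorem gives a solution with zero Cauchy data for small $\delta$, and uniqueness makes it invariant. In the Cauchy development, $\mathcal B$ has $\Theta_n=0$ and the prescribed data. It is stable by (7).

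(ii) Traverse the path smoothly with $|\dot X|\le1$ in a time slightly larger than $\ell$, stopping at the corners and at the ends. At $X_\pm$ attach the ray along which only $v$ varies in (6), with $\eta_1=a_\pm$. Run along these rays to $v=-\infty$, at unit speed outside short transition intervals. The origin of $t$ can be chosen so that the two limits in (3) agree. This gives smooth horizon data with area as close to $2\pi^2e^{\mathcal L}$ as we wish.

For these data (7) reads

$$\pounds_l\Theta_n=-\varsigma+f^{-2}D^a(f^2D_aw)+|Dw|^2,$$

where $\varsigma\ge0$ has positive mean $\bar\varsigma$ with respect to $f^2dS$. Solve $f^{-2}D^a(f^2D_aw_1)=\varsigma-\bar\varsigma$. For $w=\varepsilon w_1$ with small $\varepsilon>0$, the right side is strictly negative.

This condition is open in $C^2$. Invariant analytic data are dense, as one sees by applying the heat flow of an invariant analytic metric, using the Hodge Laplacian on forms. The small errors in $Q$, the fluxes and the angular momenta are removed, in that order, by small analytic corrections of the 3-form, the closed 2-form and $\beta$. Now apply (i). ∎

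## 3. Horizon area–angular momenta–charge inequality for spherical and lens horizons

The idea is to weaken the electric field and spend the released part of $\mathcal S$ on additional rotation. Lemma 2 is then applied to the modified data.

Let $\mathcal B$ be stable, with $k\ge1$ and $\alpha^2\le8/3$. Define

$$u_0=\min_{\mathcal B}\alpha\varphi,\qquad\bar Q=e^{u_0}|Q|,\qquad\mathcal A_Q=2\pi^2\sqrt k\,\big(\bar Q/\sqrt3\big)^{3/2}. \tag{9}$$

Lifting the data to the universal cover multiplies each of $\mathcal A$, $\mathcal J_\pm$, $Q$ and $\mathcal A_Q$ by $k$. So we may take $k=1$. Reversing the signs of $a_\pm$ if necessary, we may also take $\mathcal J_\pm\ge0$.

**Three estimates.** Denote the electric and the rotational parts of $\mathcal S$ by

$$\mathcal S_E=\int\frac{e^{2u}\dot\Psi^2}h\,dt,\qquad\mathcal S_R=\int H^{IJ}\Big(\frac{\omega_I\omega_J}{4h}+e^{-2u}\dot\Phi_I\dot\Phi_J\Big)dt .$$

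To a constant vector $\zeta=\zeta_-a_-+\zeta_+a_+$ associate

$$\xi(t)=(2\Psi-Q)\,\zeta_-a_-+2\Psi\,\zeta_+a_+,\qquad\mathcal I_1=\int hH(\zeta,\zeta)\,dt,\qquad\mathcal I_2=\int e^{2u}H(\xi,\xi)\,dt .$$

At each end of the orbit space $\xi$ lies in the kernel of $H$, so the integrals converge. Both are quadratic forms in $\zeta$, and $\mathcal I_1$ is positive definite.

Let $\zeta$ lie on the hyperbola $\zeta_-\zeta_+=1$, $\zeta_\pm>0$. By (4) and the Cauchy-Schwarz inequality,

$$\tfrac8\pi\sqrt{\mathcal J_+\mathcal J_-}\le\tfrac4\pi(\zeta_-\mathcal J_-+\zeta_+\mathcal J_+)=\int\big[\omega(\zeta)+2\dot\Phi(\xi)\big]dt\le2\sqrt{\mathcal S_R(\mathcal I_1+\mathcal I_2)}. \tag{10}$$

With $Z=\int he^{-2u}dt$, the same inequality gives

$$\mathcal S_EZ\ge\tfrac14Q^2. \tag{11}$$

Finally, $|\det(\zeta,\xi)|=|Q|$ for every $t$. Hence $H(\zeta,\zeta)H(\xi,\xi)=hQ^2+H(\zeta,\xi)^2$, and

$$\mathcal I_1+\tfrac13\mathcal I_2\ge\tfrac2{\sqrt3}\int e^u\sqrt{hH(\zeta,\zeta)H(\xi,\xi)}\,dt\ge\tfrac2{\sqrt3}|Q|\int he^udt\ge\tfrac2{\sqrt3}|Q|e^{3u_0}Z. \tag{12}$$

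**The modified data.** Fix $\theta\in[0,1]$ and put $\kappa=\sqrt{(1+2\theta^2)/3}$. Choose $\zeta$ on the hyperbola so as to minimize the positive definite form $\hat{\mathcal I}=\mathcal I_1+\kappa^2\mathcal I_2$. Keep $\gamma$ and $\varphi$, and define new potentials by

$$\hat\Psi=\kappa\Psi,\qquad\hat\omega=2\lambda hH(\zeta,\cdot),\qquad\frac{d\hat\Phi}{dt}=\lambda\kappa e^{2u}H(\xi,\cdot), \tag{13}$$

where $\lambda\ge0$ is a constant. These are smooth horizon data. Indeed, $h$ and $H(\xi,\cdot)$ vanish at both ends and so are divisible by $\dot x=2x(1-x)$, while $H(\zeta,a_\pm)$ vanishes at the respective end.

Their rotational part is $\hat{\mathcal S}_R=\lambda^2\hat{\mathcal I}$. In terms of the bilinear form of $\hat{\mathcal I}$, equation (4) gives $\frac4\pi\hat{\mathcal J}_\pm=2\lambda\hat{\mathcal I}(\zeta,a_\pm)$. Stationarity along the hyperbola says that

$$\hat{\mathcal I}(\zeta,\zeta_-a_-)=\hat{\mathcal I}(\zeta,\zeta_+a_+)=\tfrac12\hat{\mathcal I}.$$

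Therefore $\frac4\pi\zeta_\pm\hat{\mathcal J}_\pm=\lambda\hat{\mathcal I}$, and

$$\tfrac{16}{\pi^2}\hat{\mathcal J}_+\hat{\mathcal J}_-=\hat{\mathcal S}_R\,\hat{\mathcal I}.$$

Choose $\lambda$ so that $\hat{\mathcal S}_R=\mathcal S_R+(1-\kappa^2)\mathcal S_E$. The new data then have the same area and the same $\mathcal S\le0$ as the old ones. Lemma 2 gives

$$\Big(\frac{\mathcal A}{2\pi^2}\Big)^2\ge\hat{\mathcal S}_R\hat{\mathcal I}=\Big[\mathcal S_R+\tfrac23(1-\theta^2)\mathcal S_E\Big]\Big[\theta^2(\mathcal I_1+\mathcal I_2)+(1-\theta^2)\big(\mathcal I_1+\tfrac13\mathcal I_2\big)\Big].$$

By the Cauchy-Schwarz inequality in $\mathbb R^2$,

$$\frac{\mathcal A}{2\pi^2}\ge\theta\sqrt{\mathcal S_R(\mathcal I_1+\mathcal I_2)}+(1-\theta^2)\sqrt{\tfrac23\mathcal S_E\big(\mathcal I_1+\tfrac13\mathcal I_2\big)}. \tag{14}$$

The first root is at least $\frac4\pi\sqrt{\mathcal J_+\mathcal J_-}$ by (10). The second is at least $(\bar Q/\sqrt3)^{3/2}$ by (11) and (12). Thus

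$$\mathcal A\ge8\pi\theta\sqrt{\mathcal J_+\mathcal J_-}+(1-\theta^2)\mathcal A_Q\qquad\text{for all }\theta\in[0,1]. \tag{15}$$

The best choice is $\theta=\min\{1,\,4\pi\sqrt{\mathcal J_+\mathcal J_-}/\mathcal A_Q\}$, with $\theta=1$ if $Q=0$.

**Data that attain the bound.** Fix $\zeta$ on the hyperbola and let $(\vartheta_-,\vartheta_+)$ be the coframe dual to $(\zeta_-a_-,\zeta_+a_+)$. Take $V=0$, constant $\varphi$ and $w$, constants $R,L>0$, and

$$y=\frac{\zeta_-x}{\zeta_-x+1-x},\qquad\Psi=\tfrac12Qy,\qquad H=R^2\big(y\vartheta_-+(1-y)\vartheta_+\big)^2+L^2y(1-y)(\vartheta_+-\vartheta_-)^2. \tag{16}$$

Define $\omega$ and $\Phi$ by (13) with $\kappa=1$. Condition (3) holds with $\mathcal A=2\pi^2RL^2$. The functions involved are analytic in $x\in[0,1]$, so the data are analytic on $S^3$. Using $\dot y=2y(1-y)$ we find

$$|\dot X|^2=(1-2y)^2+y(1-y)(R^4+\bar Q^2)\Big(\frac1{R^2L^2}+\lambda^2L^2\Big).$$

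Given $R>0$ and $\nu\in(0,1]$, fix $L$ and $\lambda$ by

$$R^4+\bar Q^2=4\nu R^2L^2,\qquad\lambda^2L^2(R^4+\bar Q^2)=4(1-\nu).$$

Then $|\dot X|=1$, and Lemma 3(i) realizes the data on a stable surface. Since $\int y(1-y)dt=\frac12$, we have $\mathcal I_1+\mathcal I_2=2\nu R^2L^4$. Equation (4) and the symmetry $y\leftrightarrow1-y$ give $\frac4\pi\zeta_\pm\mathcal J_\pm=\lambda(\mathcal I_1+\mathcal I_2)$. Hence

$$4\pi\zeta_\pm\mathcal J_\pm=\sqrt{\nu(1-\nu)}\,\mathcal A,\qquad\nu\mathcal A=\frac{\pi^2(R^4+\bar Q^2)}{2R}.$$

As $R$ varies, the last expression takes every value above $\mathcal A_Q$. For $Q\ne0$ it equals $\mathcal A_Q$ at $R^4=\bar Q^2/3$.

Now prescribe $\mathcal J_\pm>0$ and choose $\zeta$ with $\zeta_-\mathcal J_-=\zeta_+\mathcal J_+=:\mathcal J$.

- If $4\pi\mathcal J<\mathcal A_Q$, take $R^4=\bar Q^2/3$ and $\nu^{-1}=1+(4\pi\mathcal J/\mathcal A_Q)^2$. Then $\mathcal A=\mathcal A_Q+16\pi^2\mathcal J^2/\mathcal A_Q$.
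- Otherwise take $\nu=\frac12$ and choose $R$ so that $\nu\mathcal A=4\pi\mathcal J$. Then $\mathcal A=8\pi\mathcal J$.

For $\alpha=0$ these geometries are not new. They are the horizons of families 1 and 2 of Colling and Liu [11], whose parameters are $q=R$, $c_1=L\sqrt{\zeta_-}$ and $c_2=L\sqrt{\zeta_+}$.

**The case of equality.** Suppose that equality holds in (15) with $\theta<1$. Then $Q\ne0$ and $\mathcal S=0$, so $V(\varphi)=0$ on $\mathcal B$ and $w$ is constant.

Equality in (12) gives $u=u_0$, $H(\zeta,\xi)=0$ and $3hH(\zeta,\zeta)=e^{2u}H(\xi,\xi)$. Hence $H(\zeta,\zeta)=R^2$ is constant, with $R^4=\bar Q^2/3$. With $y=2\Psi/Q$, the metric $H$ has the form (16), except that $h/R^2$ stands in place of $L^2y(1-y)$. Equality in (11) gives $\dot y\propto h$.

By Lemma 2 the modified curve has unit speed. Moreover $\varphi$ is constant: this follows from $u=u_0$ if $\alpha\ne0$, and from Lemma 2 if $\alpha=0$. The unit speed condition becomes $(\dot h/2h)^2+h/h_0=1$ for a constant $h_0>0$. Its smooth positive solutions that decay at both ends are $h=h_0\,\mathrm{sech}^2(t-t_0)$. Condition (3) fixes $t_0$ and yields (16).

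If $\theta>0$, equality in (10) shows that $\omega$ and $\Phi$ have the form (13) with $\kappa=1$. If $\theta=0$, equality in (14) gives $\mathcal S_R=0$. We have proved the following.

**Theorem 1.** *Let $\mathcal B$ be a $U(1)^2$-invariant stable surface of spherical or lens topology in 5D Einstein-Maxwell-dilaton gravity with $0\le\alpha^2\le8/3$ and $V\ge0$. With $\mathcal A_Q$ defined by (9),*

$$\mathcal A\ge\begin{cases}\mathcal A_Q+\dfrac{16\pi^2|\mathcal J_+\mathcal J_-|}{\mathcal A_Q},&4\pi\sqrt{|\mathcal J_+\mathcal J_-|}<\mathcal A_Q,\\[2mm]8\pi\sqrt{|\mathcal J_+\mathcal J_-|},&4\pi\sqrt{|\mathcal J_+\mathcal J_-|}\ge\mathcal A_Q.\end{cases}$$

*For every such $\alpha$ and topology, equality is attained in a solution with $V=0$ for all $\mathcal J_\pm\ne0$, all $Q$ and all $u_0$ (where $u_0=0$ if $\alpha=0$). In the first range, equality holds only if $V(\varphi)=0$ on $\mathcal B$ and the lifted data are (16) with $R^4=\bar Q^2/3$.*

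Throughout the first range this bound is strictly larger than (1).

## 4. Horizon area–angular momentum–charge–magnetic flux inequality for ring horizons

For $k=0$ we take $a_+=a_-=\eta_1$ and write $J=J_\pm$, $\mathfrak F=\mathfrak F_\pm$. Let $\mathcal J_>$ and $\mathcal J_<$ be the larger and the smaller of $|\mathcal J_\pm|=|J\pm\frac18Q\mathfrak F|$, and put

$$\tau=\alpha^2+\tfrac13,\qquad\sigma=\frac2{1+\tau},\qquad\mu=\frac32\Big(1-\frac1\tau\Big).$$

**Theorem 2.** *Let $\mathcal B\cong S^2\times S^1$ be a $U(1)^2$-invariant stable surface, and let $V\ge0$. If $0\le\alpha^2\le2/3$, then*

$$\mathcal A\ge4\pi\big(|\mathcal J_+|+|\mathcal J_-|\big)=\max\{8\pi|J|,\ \pi|Q\mathfrak F|\}. \tag{17}$$

*Equality is attained for $\alpha^2=2/3$ whenever $8|J|<|Q\mathfrak F|$, and for all $\alpha^2\le2/3$ when $J=0\neq Q\mathfrak F$. If $2/3<\alpha^2\le8/3$, then*

$$\mathcal A\ge8\pi\Big(\frac{\mathcal J_>+\mathcal J_<}2\Big)^{1-\mu}(\mathcal J_>\mathcal J_<)^{\mu/2}\qquad\text{and}\qquad\mathcal A\ge\frac{4\pi}\sigma\,\mathcal J_>^{\sigma}\mathcal J_<^{1-\sigma}. \tag{18}$$

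Thus (17) replaces the geometric mean in (1) by the arithmetic mean. The first bound in (18) is strictly larger than (1) whenever $\alpha^2<8/3$ and $0<\mathcal J_<<\mathcal J_>$. The second has the optimal exponents, as Section 5 shows.

**Proof.** Use (6), so that $v=v_\pm$, and put $\psi=u-b/2$. The Cauchy-Schwarz inequality gives $\dot\psi^2\le\tau(\dot\varphi^2+\frac34\dot b^2)$. It also gives $H^{IJ}\omega_I\omega_J\ge\omega_1^2/H_{11}$, and likewise for $\dot\Phi$. Hence

$$|\dot X|^2\ge s_\tau^2:=\dot v^2+\frac{\dot\psi^2}\tau+B^2+E^2+\Omega^2, \tag{19}$$

where $B=e^{-v-\psi}\dot\Phi_1$, $E=e^{-v+\psi}\dot\Psi$ and $\Omega=\frac12e^{-2v}\omega_1$. This is the target metric of the 4D dilaton theory [4]. Stability implies $\mathcal S_\tau:=\int(s_\tau^2-1)dt\le0$.

Put $p=e^{-v-\psi}\Phi_1$, $q=e^{-v+\psi}\Psi$ and $z=e^{-2v}\chi_1$. These tend to zero as $t\to-\infty$, and

$$\dot p=B-(\dot v+\dot\psi)p,\qquad\dot q=E-(\dot v-\dot\psi)q,\qquad\dot z=2(\Omega+qB-pE-\dot vz). \tag{20}$$

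*The case $\tau\le1$.* The hidden symmetry of 4D dilaton-axion gravity [12] suggests the functions

$$U_1=v+\tfrac12\ln\big[(1+2p^2)(1+2q^2)\big],\qquad U_2=v+\tfrac12\ln N,\qquad N=1+2p^2+2q^2+z^2 .$$

From (20),

$$2\dot U_1=\frac{(1-2p^2)(\dot v+\dot\psi)+4pB}{1+2p^2}+\frac{(1-2q^2)(\dot v-\dot\psi)+4qE}{1+2q^2}\le\sqrt{(\dot v+\dot\psi)^2+2B^2}+\sqrt{(\dot v-\dot\psi)^2+2E^2}\le2s_1 .$$

Similarly,

$$N\dot U_2=(1-z^2)\dot v+2(q^2-p^2)\dot\psi+2(p+zq)B+2(q-zp)E+2z\Omega .$$

The squares of the five coefficients add up to $N^2-16p^2q^2$, so $\dot U_2\le s_1$.

As $t\to+\infty$, $U_1+v\to\ln|2\Phi_1\Psi|$ and $U_2+v\to\ln|\chi_1|$, with the potentials evaluated at $x=1$. Lemma 1 gives

$$\mathcal Ae^{\mathcal S_1/2}\ge\max\{8\pi|J|,\ \pi|Q\mathfrak F|\}=4\pi(\mathcal J_>+\mathcal J_<). \tag{21}$$

For $\tau\le1$ we have $\mathcal S_1\le\mathcal S_\tau\le0$, which proves (17).

*The case $1<\tau\le3$.* Here $\frac12\le\sigma<1$, and we may assume $\mathcal J_<>0$. Put $\rho=(2\sigma)^{-1/2}\le1$ and consider the orthogonal vectors

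$$\mathbf e=\big(1,\ 2\rho p,\ \rho^2(2pq-z)\big),\qquad\mathbf f=\big(\rho^2(2pq+z),\ -2\rho q,\ 1\big).$$

For $U_3=v+\sigma\ln|\mathbf e|+(1-\sigma)\ln|\mathbf f|$, equations (20) give

$$\dot U_3=(T_{11}-T_{33})\dot v-T_{22}\dot\psi+2\rho T_{12}B+2\rho T_{23}E-2\rho^2T_{13}\Omega,\qquad T=\sigma\frac{\mathbf e\mathbf e^T}{|\mathbf e|^2}-(1-\sigma)\frac{\mathbf f\mathbf f^T}{|\mathbf f|^2}.$$

Using $\mathrm{Tr}\,T=2\sigma-1$, $2\,\mathrm{Tr}\,T^2-(\mathrm{Tr}\,T)^2=1$ and $\tau=2/\sigma-1$, we obtain

$$(T_{11}-T_{33})^2+4T_{13}^2+\tau T_{22}^2+\tfrac2\sigma(T_{12}^2+T_{23}^2)=1+\big(4-\tfrac2\sigma\big)(\sigma T-T^2)_{22}.$$

This is at most $1$, because $\sigma T-T^2=-(1-\sigma)\mathbf f\mathbf f^T/|\mathbf f|^2$. Hence $\dot U_3\le s_\tau$, and Lemma 1 applies with $K=\rho^2|\mathcal J_-|^\sigma|\mathcal J_+|^{1-\sigma}$. The substitution

$$(\Phi_1,\Psi,\psi,\chi_1)\mapsto(\Psi,\Phi_1,-\psi,-\chi_1) \tag{22}$$

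preserves $s_\tau$ and exchanges $|\mathcal J_+|$ with $|\mathcal J_-|$. Therefore

$$\mathcal Ae^{\mathcal S_\tau/2}\ge\frac{4\pi}\sigma\mathcal J_>^\sigma\mathcal J_<^{1-\sigma}, \tag{23}$$

which gives the second bound in (18).

The derivation of (23) applies to the same curve with $\tau$ replaced by $3$ and $\sigma$ by $\frac12$. Since $\mathcal S_\tau=(1-\mu)\mathcal S_1+\mu\mathcal S_3$, the weighted geometric mean of that inequality and (21) gives the first bound in (18).

*Equality.* Every curve $(v,\psi,\Phi_1,\Psi,\chi_1)$ lifts to $\mathcal N$ with equality in (19). One takes

$$m=\Phi_2=\chi_2=0,\qquad b=-\frac{2\psi}{3\tau},\qquad\varphi=\frac{\alpha\psi}\tau. \tag{24}$$

For $Q\mathfrak F\neq0$ apply this to the curve with $\omega_1=0$ and

$$\Phi_1=\frac{\mathfrak F}{4\pi}\big(1+\tanh(t-t_0)\big),\qquad e^{v+\psi}=\frac{|\mathfrak F|}{2\sqrt2\,\pi}\,\mathrm{sech}(t-t_0),$$

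$$\Psi=\frac Q4\big(1+\tanh(t+t_0)\big),\qquad e^{v-\psi}=\frac{|Q|}{2\sqrt2}\,\mathrm{sech}(t+t_0).$$

The data are analytic, $s_1=1$, and (3) gives $\mathcal A=\pi|Q\mathfrak F|$. As $t_0$ runs over $\mathbb R$, the quantity $J=\frac\pi2\int(\Psi\dot\Phi_1-\Phi_1\dot\Psi)dt$ takes every value with $8|J|<|Q\mathfrak F|$. For $t_0=0$ we have $J=0$ and constant $\psi$, so $s_\tau=1$ for every $\tau$. Lemma 3(i), with $w=0$, completes the proof. ∎

## 5. Optimality of the ring exponents and of the coupling range

**Theorem 3.** *Let $V=0$.*

*(i) Let $\alpha^2\le8/3$, and fix $J,Q,\mathfrak F$ with $(Q,\mathfrak F)\ne(0,0)$. The infimum of the areas of stable rings with these charges is at most $e^3/2$ times the bound (17) if $\alpha^2\le2/3$, and at most $e^3/2$ times the second bound in (18) otherwise.*

*(ii) Let $\alpha^2>8/3$. For the same charges there are stable rings of arbitrarily small area. For each spherical or lens topology there are stable surfaces of arbitrarily small area with any prescribed $Q$, $\mathcal J_+$ and $\mathcal J_-\ne0$.*

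**Proof.** We first construct a path for the metric (19). By (22) we may assume $Q\neq0$. Keeping $\omega_1=0$, make three moves:

1. Change $\Phi_1$ by $-2\mathcal J_-/(\pi Q)$.
2. Change $\Psi$ by $Q/2$.
3. Change $\Phi_1$ by $2\mathcal J_+/(\pi Q)$.

At the end $\chi_1\pm2\Phi_1\Psi=4\mathcal J_\pm/\pi$, as required.

Given $\epsilon>0$, define $(v_0,\psi_0)$ and $r_\pm$ by

$$e^{2v_0}=\epsilon/\pi,\qquad e^{v_0-\psi_0}=|Q|/2,\qquad e^{r_\pm}=\max\{1,|\mathcal J_\pm|/\epsilon\}.$$

Make the second move at $(v,\psi)=(v_0,\psi_0)$. Make the first and third at $(v_0,\psi_0)+r(\sigma-1,\,2-\sigma)$, with $r=r_-$ and $r=r_+$ respectively. The three moves have lengths $|\mathcal J_-|e^{-r_-}/\epsilon$, $1$ and $|\mathcal J_+|e^{-r_+}/\epsilon$, each at most $1$.

Join the moves by straight segments in the $(v,\psi)$ plane. These have lengths $r_\pm$, because $(\sigma-1)^2+(2-\sigma)^2/\tau=1$. After lifting by (24),

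$$\mathcal L\le3+2v_0+\sigma(r_++r_-).$$

Lemma 3(ii) therefore gives

$$\inf\mathcal A\le2\pi e^3\,\epsilon^{1-2\sigma}\max\{\epsilon,\mathcal J_>\}^\sigma\max\{\epsilon,\mathcal J_<\}^\sigma. \tag{25}$$

For $\alpha^2\le2/3$, letting $\epsilon\downarrow\mathcal J_>$ gives $2\pi e^3\mathcal J_>$. For $2/3<\alpha^2\le8/3$, letting $\epsilon\downarrow\mathcal J_<$ gives $2\pi e^3\mathcal J_>^\sigma\mathcal J_<^{1-\sigma}$. This proves (i). For $\alpha^2>8/3$ we have $\sigma<\frac12$, and (25) tends to zero with $\epsilon$. This proves (ii) for rings.

For $k\ge1$, put $j=\mathcal J_+/\mathcal J_-$ and choose the unimodular real basis with $\eta_1=a_-$ and $a_+=j\eta_1\pm k\eta_2$. In this basis use the path above, with the prescribed $Q$ and with $J=\mathcal J_-$. Take $\mathfrak F=0$ if $Q\ne0$, and $\mathfrak F=1$ if $Q=0$. Then $Q\mathfrak F_\pm=0$ and $J_+=jJ_-$, so the endpoint has the prescribed $\mathcal J_\pm$.

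The only change in $\mathcal L$ comes from the endpoint term

$$v_+=v+\tfrac14\ln\big(j^2+k^2e^{3b-2v}\big).$$

Since $\alpha\ne0$, we can lower $b$ by any constant and keep $\psi$ fixed by shifting $\varphi$. This leaves the length unchanged and makes $v_+\le v+\frac14\ln(j^2+1)$ at the endpoint. So again $\mathcal L\to-\infty$ as $\epsilon\to0$. ∎

## 6. Discussion

Theorem 1 determines the least area of a $U(1)^2$-invariant stable surface of spherical or lens topology in 5D Einstein-Maxwell theory, for arbitrary charge and nonzero angular momenta. The minimum lies on the Reissner-Nordström branch of extremal horizons when $4\pi\sqrt{|\mathcal J_+\mathcal J_-|}<\mathcal A_Q$, and on the other branch beyond that point. The first branch continues to $\nu<\frac12$, but it no longer minimizes the area there. This matches the numerical finding of [9] that asymptotically flat extremal black holes change branch where the two branches meet, although the near horizon solutions do not end there.

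For $\alpha\ne0$ the dependence on $\min\alpha\varphi$ cannot be removed, because for $V=0$ a constant shift of the dilaton rescales $Q$ at fixed metric. All our lower bounds persist in the presence of further invariant matter obeying the dominant energy condition, since such matter adds a nonnegative term to the right side of (7).

Two questions remain open. For rings we have found the least area exactly only in the equality cases of Theorem 2, and otherwise up to a universal factor. Also, the spacetimes given by Lemma 3 are neighbourhoods of $\mathcal B$. They rule out a quasi-local inequality of the type (1) for $\alpha^2>8/3$, but we have not shown that they extend to asymptotically flat solutions.
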